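\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Zf}{\mathbf Z_{\mathcal F}}
\newcommand{\Bf}{\mathbf B_{\mathcal F}}
\newcommand{\Bcl}{\overline{\mathbf B}_{\mathcal F}}
\newcommand{\Hf}{\mathbf H_{\mathcal F}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tc}{\widetilde c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\w}{w}

\title[First cohomology groups of minimal flows]{First Cohomology Groups of Minimal Flows\\ with Connected Acting Groups}
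\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05; Secondary 22C05, 22F05}

\begin{document}

\begin{abstract}
We study cocycles over minimal flows of locally compact second countable groups on compact metrizable spaces. For a connected acting group we give a formula for the first cohomology group of every such flow, with an arbitrary compact abelian group in the fibre. This removes the homotopical hypotheses from two theorems of Dirb\'ak. The formula contains one new invariant, which is not determined by the homotopy class of the action. We also prove the Glasner--Weiss theorem on minimal skew products over every minimal flow with more than one orbit, assuming neither amenability nor freeness. As an application, such a flow has a minimal extension by each compact connected group of weight at most $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}

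\subsection{Minimal flows and their cohomology groups}
Throughout, $\Gamma$ is a locally compact second countable group, $X$ is a compact metrizable space with a base point $z$, and $\F\colon\Gamma\curvearrowright X$ is a \emph{minimal flow}, that is, a continuous action all of whose orbits are dense. We call $\F$ \emph{transitive} if it has only one orbit. We write $\Gamma_z$ for the isotropy group of $z$ and $\F_z\colon\Gamma\to X$, $\gamma\mapsto\gamma z$, for the motion map.

A \emph{cocycle} with values in a topological group $G$ is a continuous map $c\colon\Gamma\times X\to G$ with
\[
c(\alpha\beta,x)=c(\alpha,\beta x)\,c(\beta,x).
\]
The \emph{coboundaries} are the cocycles $\co(\xi)(\gamma,x)=\xi(\gamma x)\xi(x)^{-1}$, where $\xi\colon X\to G$ is continuous. These two sets are denoted by $\Zf(G)$ and $\Bf(G)$. For abelian $G$ they are groups, written additively, and $\Hf(G)=\Zf(G)/\Bf(G)$ is the \emph{first cohomology group}. We omit $G$ when it is the circle $\T=\R/\Z$.

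Dirb\'ak \cite[Sections~6.2, 6.3]{Dir21} computed $\Hf$, and then $\Hf(G)$ for compact connected abelian groups $G$, in two situations. (In the second one he takes $G$ metrizable.)
\begin{itemize}
\item $\Gamma$ is a simply connected Lie group and the first cohomotopy group $\pi^1(X)$ is non-zero. Then
\begin{equation}\label{E:old1}
\Hf\cong\R\oplus\big((\Q/\Z)\otimes\pi^1(X)\big).
\end{equation}
\item $\Gamma$ is a connected Lie group, $X$ is a manifold, and the morphism induced by $\F_z$ on first homology modulo torsion is injective ($\F$ is \emph{topologically free}) and has a cokernel $\Z^m\oplus\bigoplus_{i=1}^n\Z_{d_i}$ with $m\ge1$ ($\F$ has a \emph{free cycle}). Then
\begin{equation}\label{E:old2}
\Hf\cong\R\oplus(\Q/\Z)^m\oplus\bigoplus_{i=1}^n\Z_{d_i}.
\end{equation}
\end{itemize}
In both proofs the summand $\R$ comes from a map $X\to\T$ which is not null-homotopic. The method therefore does not reach, for example, flows on simply connected manifolds.

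\subsection{Minimal extensions}
If $G$ acts on a space $Y$, then $c\in\Zf(G)$ defines the \emph{skew product} $\F_c$ on $X\times Y$ by $T^c_\gamma(x,y)=(\gamma x,c(\gamma,x)y)$. We call $c$ \emph{minimal} when $\F_c$ is minimal. If $G$ is compact and $Y$ is not specified, then $G$ acts on $Y=G$ by left translations.

Category arguments producing minimal group extensions go back to Ellis \cite{Ell} and to Jones and Parry \cite{JP}. Glasner and Weiss \cite{GW} proved that, for $\Gamma=\Z$, $X$ infinite, and an arc-wise connected group acting minimally on a compact metrizable space $Y$, a generic limit of coboundaries is minimal. Their theorem has been extended in two directions:
\begin{itemize}
\item to amenable acting groups, by Nerurkar \cite{Ner} and, for all free minimal flows of non-compact amenable groups, by Dirb\'ak \cite{Dir15};
\item to amenable actions of countable groups with a dense set of free points, by Suzuki \cite{Suz}.
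\end{itemize}
Finding minimal extensions without amenability was one of the motivations of \cite{Dir21}, where they were obtained under the homotopical hypotheses above. More recently, Petkovi\'c \cite{Pet}, extending a result of Kocsard \cite{Koc}, showed that the real coboundaries of an action of a finitely generated group form a closed space only when the action has finite image. His proof needs no amenability, and we shall use a variant of his construction.

\subsection{The main aims}
We pursue four aims. Below, $\cc=2^{\aleph_0}$ and $\w(G)$ is the weight of $G$.

\begin{enumerate}
\item[(1)] \emph{Find all minimal flows over which the Glasner--Weiss theorem holds.}
\end{enumerate}
They are exactly the non-transitive ones, whatever the acting group; see Theorem~\ref{T:GW}.

\begin{enumerate}
\item[(2)] \emph{Find all compact connected groups $G$ for which $\Zf(G)$ has a minimal element.}
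\end{enumerate}
For non-transitive $\F$ they are the groups with $\w(G)\le\cc$, abelian or not; see Theorem~\ref{T:groups}. For connected Lie groups $\Gamma$ and abelian $G$, Corollary~\ref{C:minimal} settles the transitive case as well.

\begin{enumerate}
\item[(3)] \emph{Describe $\Hf(G)$ for every minimal flow with a connected acting group and every compact abelian group $G$.}
\end{enumerate}
This is our main result; see Theorems~\ref{T:circle} and~\ref{T:general}. Call $\F$ \emph{exceptional} if it is transitive and $\Gamma_z$ has no non-zero continuous morphism into $\R$. Put $W=0$ if $\F$ is exceptional and $W=\R$ otherwise. Let $N$ and $I$ be the kernel and the image of the morphism $\F_z^\flat\colon\pi^1(X)\to\pi^1(\Gamma)$ induced by $\F_z$. Let the \emph{degree group} $D\subseteq\pi^1(\Gamma)$ consist of the homotopy classes of the maps $c(\cdot,z)$ with $c\in\Zf$. We prove that
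\begin{equation}\label{E:new1}
\Hf\cong W\oplus\big((\Q/\Z)\otimes N\big)\oplus D/I .
\end{equation}
For an arbitrary minimal flow of a connected Lie group on a compact manifold this reads
\begin{equation}\label{E:new2}
\Hf\cong W\oplus(\Q/\Z)^m\oplus\bigoplus_{i=1}^n\Z_{d_i}\oplus\Z^r,\qquad r=\rank(D/I),
\end{equation}
with $m\ge0$ and $d_i$ defined as before.

\begin{enumerate}
\item[(4)] \emph{For a connected Lie group, determine the degree group, and decide whether $\Hf$ is a homotopy invariant of the action, as it is in \eqref{E:old1} and \eqref{E:old2}.}
\end{enumerate}
Theorem~\ref{T:degree} gives sharp bounds $D^-\subseteq D\subseteq D^+$ which depend only on $\Gamma$. It computes $D$ for all flows when $\Gamma$ has no non-compact simple factor of Hermitian type, and when $\Gamma$ is locally isomorphic to $\mathrm{SL}(2,\R)$. For arbitrary $\Gamma$ it computes $D$ for flows with an invariant measure, for amenable flows and for topologically free flows. In the remaining cases we obtain only the bounds. The second question has a negative answer: by Theorem~\ref{T:jump}, the integer $r$ can jump in a smooth family of minimal flows on a closed manifold. In particular, \eqref{E:old2} is false without topological freeness.

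\section{Preliminaries}

\subsection{Groups}\label{S:groups}
Morphisms of topological groups are continuous, and $G^*$ is the Pontryagin dual of a compact abelian group $G$. Isomorphisms between groups of cocycles or cohomology classes are meant algebraically. Thus $\R$ stands there for the rational vector space of dimension $\cc$. We use freely that a divisible subgroup of an abelian group is a direct summand.

The identity arc-component $G_a$ of a compact connected group $G$ is dense in $G$. Such a group is a quotient of $Z_0\times\prod_{j\in J}S_j$, where $Z_0$ is the identity component of its centre $Z(G)$, the $S_j$ are simple simply connected compact Lie groups, and $G/Z(G)\cong\prod_jS_j/Z(S_j)$; see \cite[Chapter~9]{HM}. Let $K$ be the product of the dual of the discrete group $\Q$ with one copy of each simple simply connected compact Lie group. It is compact, connected and metrizable. If $\w(G)\le\cc$, then $J$ has at most $\cc$ elements and the torsion-free group $Z_0^*$ embeds in a direct sum of $\cc$ copies of $\Q$. Hence
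\begin{equation}\label{E:K}
\text{every compact connected group of weight at most $\cc$ is a quotient of $K^{\cc}$.}
\end{equation}

\subsection{Topology}\label{S:top}
Let $p\colon\R\to\T$ be the quotient map. The group $\pi^1(Y)$ of homotopy classes of maps $Y\to\T$ is torsion-free, and a map is null-homotopic exactly when it lifts across $p$. Let $C_z(X,G)$ be the group of continuous maps $X\to G$ sending $z$ to the identity, with the uniform topology. If $X$ is connected, then $f\mapsto pf$ is a topological isomorphism of $C_z(X,\R)$ onto an open subgroup of $C_z(X,\T)$. The quotient is $\pi^1(X)$, and it is countable; see \cite[Section~2.4]{Dir21}.

We need the theorem of Mycielski and Kuratowski \cite[Theorem~19.1]{Kec}. Let $P$ be a non-empty Polish space without isolated points, and let $R_n\subseteq P^n$ be residual for every $n\ge1$. Then there is a Cantor set $C\subseteq P$ such that, for every $n$, all $n$-tuples of distinct elements of $C$ lie in $R_n$.

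\subsection{Minimal flows and group extensions}\label{S:coc}
For a Polish group $G$, the set $\Zf(G)$ is a Polish space under uniform convergence on compact sets. The closure of $\Bf(G)$ in it is denoted by $\Bcl(G)$. For a compact abelian group $G$ we use the following facts \cite[Theorem~3.1, Corollary~3.8]{Dir21}.
\begin{itemize}
\item[(F1)] Assigning to $c$ the morphism $\chi\mapsto\chi c$ gives an isomorphism $\Zf(G)\to\Hom(G^*,\Zf)$, which maps $\Bf(G)$ onto $\Hom(G^*,\Bf)$.
\item[(F2)] A cocycle $c\in\Zf(G)$ is minimal if and only if $\chi c\notin\Bf$ for every non-zero $\chi\in G^*$.
\end{itemize}
The next lemma is a standard form of Shapiro's lemma.

\begin{lemma}\label{L:trans}
Let $\F$ be transitive.
\begin{enumerate}
\item[(a)] A cocycle $c\in\Zf(G)$ is a coboundary if and only if $c(\cdot,z)$ is trivial on $\Gamma_z$. In particular, $\Bf(G)$ is closed in $\Zf(G)$.
\item[(b)] $\Hf(\R)\cong\Hom(\Gamma_z,\R)$.
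\end{enumerate}
\end{lemma}

\begin{proof}
By Baire's theorem, $\F_z$ is open and identifies $X$ with $\Gamma/\Gamma_z$. Coboundaries are trivial on $\Gamma_z\times\{z\}$. Conversely, if $c$ is trivial there, then $\xi(\gamma z)=c(\gamma,z)$ is well defined and continuous, and $c=\co(\xi)$. This proves (a).

By (a), restriction embeds $\Hf(\R)$ in $\Hom(\Gamma_z,\R)$. Let $h\in\Hom(\Gamma_z,\R)$. Since $\Gamma/\Gamma_z$ is compact, there is $\varphi\in C_c(\Gamma)$ with $\int_{\Gamma_z}\varphi(\gamma\lambda)\,d\lambda=1$ for all $\gamma$, where $d\lambda$ is a left Haar measure. The continuous function $f(\gamma)=-\int_{\Gamma_z}\varphi(\gamma\lambda)h(\lambda)\,d\lambda$ satisfies $f(\gamma\lambda)=f(\gamma)+h(\lambda)$. So $c(\alpha,\gamma z)=f(\alpha\gamma)-f(\gamma)$ is a well defined cocycle which restricts to $h$.
\end{proof}

\section{Fundamental Tools}

\subsection{Slowly varying functions}
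The Glasner--Weiss construction needs a function which changes slowly along orbits and yet takes many values on a given open set. It is traditionally obtained by averaging over a F\o lner set. We take maxima instead, as in the tent functions of \cite[Section~4]{Pet}.

\begin{lemma}\label{L:slow}
Let $\F$ be non-transitive, $U\subseteq X$ be non-empty and open, $L\subseteq\Gamma$ be compact and $n\ge1$. Then there is a continuous map $\theta\colon X\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $|\theta(\gamma x)-\theta(x)|\le1/n$ for all $\gamma\in L$ and $x\in X$,
\item[(b)] $\theta(U)$ contains $j/n$ for $j=0,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $1\in L=L^{-1}$. An orbit with an interior point would meet every other orbit, by minimality. So all orbits have empty interior, and the compact sets $L^{2n}x$ are nowhere dense. We can therefore choose successively $x_0,\dots,x_n\in U$ with $x_j\notin L^{2n}x_i$ for $i<j$. The compact sets $L^nx_j$ are pairwise disjoint, so there is a continuous $\varphi\colon X\to[0,1]$ equal to $j/n$ on $L^nx_j$ for each $j$. Put
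\[
\varphi_k(x)=\max_{\gamma\in L^k}\varphi(\gamma x),\qquad\theta=\frac1n\sum_{k=1}^n\varphi_k .
\]
The functions $\varphi_k$ are continuous because $L^k$ is compact. For $k\le n$ we have $\varphi_k(x_j)=j/n$, which gives (b). If $\gamma\in L$, then $\varphi_k(\gamma x)\le\varphi_{k+1}(x)$, and so
\[
\theta(\gamma x)-\theta(x)\le\frac{\varphi_{n+1}(x)-\varphi_1(x)}n\le\frac1n .
\]
The same estimate for the pair $(\gamma^{-1},\gamma x)$ completes the proof of (a).
\end{proof}

\subsection{Minimal skew products}
With Lemma~\ref{L:slow} at hand, the category argument of \cite{GW} (see also \cite{Suz}) works for every acting group.

\begin{theorem}\label{T:GW}
Let a Polish group $G$ act continuously on a compact metrizable space $Y$ with at least two points, and let its identity arc-component $G_a$ act minimally. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\F$ is not transitive,
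\item[(ii)] the minimal cocycles in $\Bcl(G)$ form a dense $G_\delta$ subset of $\Bcl(G)$,
\item[(iii)] $\Bcl(G)$ contains a minimal cocycle.
\end{enumerate}
\end{theorem}

\begin{remark}
Two consequences, proved for amenable groups in \cite{Dir15}, now hold in general.
\begin{itemize}
\item A non-transitive minimal flow on $X$ extends to a minimal flow on $X\times Y$ for every closed connected manifold $Y$. Take for $G$ the homeomorphism group of $Y$.
\item If $\Gamma$ is a non-compact connected Lie group, then the class of compact metrizable spaces carrying a free minimal $\Gamma$-flow is closed under countable products. Indeed, such flows are not transitive, so one can apply the theorem repeatedly with $G=\Gamma$ and pass to the inverse limit.
\end{itemize}
As noted in \cite{Suz}, universal minimal flows show that metrizability of $X$ cannot be omitted.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:GW}]
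Clearly (ii) implies (iii). If $\F$ is transitive, then each element of $\Bcl(G)$ has the form $\co(\xi)$ by Lemma~\ref{L:trans}. It is not minimal, because the graph of $x\mapsto\xi(x)y$ is invariant for each $y\in Y$. So (iii) implies (i).

Assume (i). For a non-empty open set $O\subseteq X\times Y$, let $\mathcal M(O)$ consist of those $c\in\Zf(G)$ for which every orbit of $\F_c$ meets $O$. The set of minimal cocycles is the intersection of the sets $\mathcal M(O)$ over a countable basis. By Baire's theorem, (ii) follows from the next three steps.

\emph{1st step.} The set $\mathcal M(O)$ is open in $\Zf(G)$.

The set of all $(c,x,y)$ with $T^c_\gamma(x,y)\in O$ for some $\gamma$ is open in $\Zf(G)\times X\times Y$. The claim follows from the compactness of $X\times Y$. This step does not use (i).

\emph{2nd step.} The trivial cocycle is a limit of coboundaries lying in $\mathcal M(O)$.

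Fix a compact set $L\subseteq\Gamma$, an identity neighbourhood $\Omega$ in $G$, and non-empty open sets $U,V$ with $U\times V\subseteq O$. Since $G_a$ acts minimally, there are $g_0,\dots,g_k\in G_a$, $k\ge1$, with $Y=\bigcup_ig_i^{-1}V$. Choose a path $\sigma\colon[0,1]\to G$ with $\sigma(i/k)=g_i$. Let $n$ be a multiple of $k$ so large that $\sigma(s)\sigma(t)^{-1}\in\Omega$ whenever $|s-t|\le1/n$. Take $\theta$ from Lemma~\ref{L:slow} and put $\xi=\sigma\circ\theta$ and $c=\co(\xi)$. Then $c(L\times X)\subseteq\Omega$, and $\xi(U)$ contains every $g_i$.

Let $(x,y)\in X\times Y$ and $y'=\xi(x)^{-1}y$, so that $T^c_\gamma(x,y)=(\gamma x,\xi(\gamma x)y')$. The open set $\{u\in U:\xi(u)y'\in V\}$ is non-empty, since $g_iy'\in V$ for some $i$. By minimality it contains a point $\gamma x$, and then $T^c_\gamma(x,y)\in O$. Thus $c\in\mathcal M(O)$.

\emph{3rd step.} Every coboundary $\co(\eta)$ is a limit of coboundaries lying in $\mathcal M(O)$.

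Put $\Phi(x,y)=(x,\eta(x)y)$ and $c^\eta(\gamma,x)=\eta(\gamma x)c(\gamma,x)\eta(x)^{-1}$. The map $c\mapsto c^\eta$ is continuous, preserves $\Bf(G)$, and sends the trivial cocycle to $\co(\eta)$. Since $T^{c^\eta}_\gamma=\Phi T^c_\gamma\Phi^{-1}$, it maps $\mathcal M(\Phi^{-1}O)$ into $\mathcal M(O)$. Now apply the second step to $\Phi^{-1}O$.
\end{proof}

\section{Topological-Algebraic Aspects}

\subsection{Minimal group extensions}
We pass from metrizable fibres to compact groups of the largest possible weight. The acting group need not be connected in this section.

\begin{theorem}\label{T:groups}
Let $\F$ be non-transitive and let $G$ be a non-trivial compact connected group.
\begin{enumerate}
\item[(a)] $\Zf(G)$ contains a minimal cocycle if and only if $\w(G)\le\cc$.
\item[(b)] If $G$ is abelian and $\w(G)\le\cc$, then $\Zf(G)$ has a subgroup isomorphic to $\R$ whose non-zero elements are minimal.
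\item[(c)] If $G$ is abelian and metrizable, then the minimal cocycles form a dense $G_\delta$ subset of $\Zf(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $X\times G$ carries a minimal flow of the separable group $\Gamma$, then $G$ is separable, and so $\w(G)\le\cc$.

For the converse, let $K$ be the group from Subsection~\ref{S:groups} and $P=\Bcl(K)$. Then $P^n=\Bcl(K^n)$, and by Theorem~\ref{T:GW} the minimal elements of $P^n$ form a dense $G_\delta$ set $R_n$. No pair $(c,c)$ lies in $R_2$, so $P$ has no isolated points. Let $C\subseteq P$ be a Cantor set given by the theorem of Mycielski and Kuratowski. The cocycle $(c)_{c\in C}$ with values in $K^C$ has minimal projections to all finite subproducts. It is minimal, because a basic open subset of $X\times K^C$ involves only finitely many coordinates. Its composition with an epimorphism $K^C\to G$, which exists by \eqref{E:K}, is minimal too.

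(b) We argue as in \cite[Theorem~6.1]{Dir21}. Apply (a) to the dual of the discrete group $\R$. By (F1) and (F2) we get a morphism $j\colon\R\to\Zf$ with $j^{-1}(\Bf)=0$. The group $\R\otimes G^*$ is a rational vector space of dimension $\cc$, so we may identify it with $\R$. Let $c_t\in\Zf(G)$ correspond to $\chi\mapsto j(t\otimes\chi)$. Then $t\mapsto c_t$ is a morphism. Since $G^*$ is torsion-free, $t\otimes\chi\ne0$ for non-zero $t$ and $\chi$. So $c_t$ is minimal, and in particular non-zero, for $t\ne0$.

(c) The $G_\delta$ property was shown in the proof of Theorem~\ref{T:GW}. For $0\ne\chi\in G^*$, the subgroup $\{b\in\Bcl(G):\chi b\in\Bf\}$ contains no minimal cocycle, so it is meagre in $\Bcl(G)$. Given $c\in\Zf(G)$, the set $\{b\in\Bcl(G):\chi(c+b)\in\Bf\}$ is empty or a coset of this subgroup. As $G^*$ is countable, (F2) shows that $c+b$ is minimal for a dense set of $b\in\Bcl(G)$.
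\end{proof}

\subsection{Real cohomology}
The following consequence replaces the hypotheses on $\pi^1(X)$ and on free cycles.

\begin{corollary}\label{C:real}
The space $\Bf(\R)$ is closed in $\Zf(\R)$ if and only if $\F$ is transitive. The space $\Hf(\R)$ is zero if $\F$ is exceptional, and has rational dimension $\cc$ otherwise.
\end{corollary}

\begin{remark}
For finitely generated $\Gamma$ the first statement is contained in \cite[Theorem~A]{Pet}. The case of other countable groups and the case $\Gamma=\R$ are asked about at the end of \cite{Pet}. The corollary settles them for minimal actions.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:real}]
If $\F$ is not transitive, apply Theorem~\ref{T:GW} to $G=\R$ acting on $Y=\T$. A minimal element of $\Bcl(\R)$ is not a coboundary, so $\Bf(\R)$ is not closed and $\Hf(\R)\ne0$. The transitive case is Lemma~\ref{L:trans}. Finally, $\Hf(\R)$ is a real vector space with at most $\cc$ elements, so its rational dimension is $0$ or $\cc$.
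\end{proof}

\section{Algebraic-Topological Aspects}

\emph{From now on $\Gamma$ is connected.} Then $X$ is connected as well.

\subsection{The degree of a cocycle}
The \emph{degree} of $c\in\Zf$ is the class $\deg c\in\pi^1(\Gamma)$ of the map $c(\cdot,z)$. Thus $D$ is the image of the morphism $\deg\colon\Zf\to\pi^1(\Gamma)$. The next lemma extends the lifting results of \cite[Section~3.5]{Dir21}.

\begin{lemma}\label{L:deg}
The following statements hold.
\begin{enumerate}
\item[(a)] The map $b\mapsto pb$ is an isomorphism of $\Zf(\R)$ onto the kernel of $\deg$. We use it to regard $\Zf(\R)$ as a subgroup of $\Zf$.
\item[(b)] If $\deg c=ka$ with $k\ge1$ and $a\in\pi^1(\Gamma)$, then $c=kc'$ for some $c'\in\Zf$ of degree $a$. In particular, $\pi^1(\Gamma)/D$ is torsion-free.
\item[(c)] The map $\co$ induces an isomorphism $\pi^1(X)\to\Bf/\Bf(\R)$, and $\deg\co(\xi)=\F_z^\flat[\xi]$. In particular, $I\subseteq D$.
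\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in\Zf$. The map $\gamma\mapsto c(\gamma,\cdot)-c(\gamma,z)$ from $\Gamma$ to $C_z(X,\T)$ is continuous and vanishes at $1$. By connectedness it takes values in the open subgroup $C_z(X,\R)$ of Subsection~\ref{S:top}. Hence
\[
c(\gamma,x)=c(\gamma,z)+p\,u(\gamma,x)
\]
for a continuous $u\colon\Gamma\times X\to\R$ with $u(\cdot,z)=0$.

If $\deg c=0$, write $c(\cdot,z)=pv$ with $v(1)=0$, and put $b=v+u$. Then $pb=c$. The function $b(\alpha\beta,x)-b(\alpha,\beta x)-b(\beta,x)$ is continuous and integer-valued on the connected space $\Gamma\times\Gamma\times X$, and it vanishes at $(1,1,z)$. So $b$ is a cocycle. Conversely, $pb$ has degree zero for each $b\in\Zf(\R)$, and $pb=0$ forces $b=0$ by connectedness. This proves (a).

In (b), write $c(\cdot,z)=kf+pv$, where $f$ represents $a$, $f(1)=0$ and $v(1)=0$. Put $c'=f+p((v+u)/k)$. Then $kc'=c$. The argument just used, with the finite group $k^{-1}\Z/\Z$ in place of $\Z$, shows that $c'$ is a cocycle. Its degree is $a$.

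By minimality, $\co$ is an isomorphism $C_z(X,\T)\to\Bf$, and it maps $C_z(X,\R)$ onto $\Bf(\R)$. Since $\co(\xi)(\cdot,z)=\xi\circ\F_z$ for $\xi\in C_z(X,\T)$, statement (c) follows.
\end{proof}

\subsection{Degree groups for Lie groups}
In this subsection $\Gamma$ is a connected Lie group. Write $\Gamma=\tG/\Pi$, where $\tG$ is the universal cover and $\Pi$ is a discrete central subgroup, and let $\tG$ act on $X$ through $\Gamma$. We identify $\pi^1(\Gamma)$ with $\Hom(\Pi,\Z)$, by lifting a base point preserving map $\Gamma\to\T$ to a base point preserving map $\tG\to\R$ and restricting it to $\Pi$. This group is free abelian of finite rank.

Let $\tG=R\rtimes S$ be a Levi decomposition, with $R$ the solvable radical and $S$ semisimple, and let $q\colon\tG\to S$ be the projection. Define
\begin{align*}
D^-&=\{a\in\Hom(\Pi,\Z): a=h\text{ on }\Pi\text{ for some }h\in\Hom(\tG,\R)\},\\
D^+&=\{a\in\Hom(\Pi,\Z): a=h\text{ on }\Pi\cap R\text{ for some }h\in\Hom(\tG,\R)\}.
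\end{align*}
The flow $\F$ is \emph{amenable} \cite{AD} if, for every compact $L\subseteq\Gamma$ and $\varepsilon>0$, there is a continuous map $x\mapsto m^x$ from $X$ to the probability densities in $L^1(\Gamma)$ such that $\|\gamma m^x-m^{\gamma x}\|_1\le\varepsilon$ for all $\gamma\in L$ and $x\in X$.

\begin{theorem}\label{T:degree}
We have $D^-\subseteq D\subseteq D^+$. Moreover:
\begin{enumerate}
\item[(a)] if $S$ has finite centre, then $D^-=D=D^+$;
\item[(b)] if $\F$ has an invariant probability measure, then $D=D^-$;
\item[(c)] if $\F$ is amenable, then $D=D^+$;
\item[(d)] if $I$ has finite index in $\pi^1(\Gamma)$, then $D=\pi^1(\Gamma)$;
\item[(e)] if $\Gamma$ is locally isomorphic to $\mathrm{SL}(2,\R)$, then $D=0$ when $\F$ has an invariant probability measure, and $D=\pi^1(\Gamma)$ when it has none.
\end{enumerate}
\end{theorem}

\begin{remark}
Three comments are in order.
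\begin{itemize}
\item The centre of $S$ is finite exactly when $S$ has no non-compact simple factor of Hermitian type.
\item Both bounds are attained for every $\Gamma$. The one-point flow has an invariant measure, and the flow on the quotient of $\Gamma$ by a closed cocompact amenable subgroup is amenable.
\item The criterion in (e) fails for $\mathrm{Sp}(4,\R)$. Its action on $\R\mathrm P^3$ has no invariant probability measure, and yet $D=0$. Indeed, $\Gamma_z$ contains a copy of $\mathrm{SL}(2,\R)$ which carries the fundamental group of $\Gamma$. On this copy $c(\cdot,z)$ is a character, hence trivial.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:degree}]
Statement (d) follows from Lemma~\ref{L:deg}(b), (c). The rest is proved in six steps.

\emph{1st step.} An element $a\in\Hom(\Pi,\Z)$ lies in $D$ if and only if there is a cocycle $\tc\colon\tG\times X\to\R$ with
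\begin{equation}\label{E:central}
\tc(\zeta,x)=a(\zeta)\qquad(\zeta\in\Pi,\ x\in X).
\end{equation}

If \eqref{E:central} holds, then $\tc(\gamma\zeta,x)=\tc(\gamma,x)+a(\zeta)$, so $p\tc$ descends to an element of $\Zf$ of degree $a$. Conversely, let $c\in\Zf$ have degree $a$. Since $\pi^1(\tG)=0$, Lemma~\ref{L:deg}(a) lifts the pull-back of $c$ to a real cocycle $\tc$ of $\tG$. For $\zeta\in\Pi$ the function $\tc(\zeta,\cdot)$ is integer-valued, hence constant, and its value at $z$ is $a(\zeta)$.

\emph{2nd step.} We prove $D^-\subseteq D$ and (b).

A morphism $\tG\to\R$ is a cocycle which does not depend on $x$, so $D^-\subseteq D$. If $\mu$ is an invariant probability measure and $\tc$ satisfies \eqref{E:central}, then $h(\gamma)=\int\tc(\gamma,x)\,d\mu(x)$ is a morphism extending $a$.

\emph{3rd step.} We prove $D\subseteq D^+$ and (a).

Let $\tc$ satisfy \eqref{E:central}. The $R$-invariant probability measures on $X$ form a compact convex set. It is non-empty because $R$ is solvable, and it is $\tG$-invariant because $R$ is normal. Each such measure $\mu$ defines $h_\mu\in\Hom(R,\R)$ by $h_\mu(\rho)=\int\tc(\rho,x)\,d\mu(x)$. Integrating the identity
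\[
\tc(\gamma\rho\gamma^{-1},\gamma x)=\tc(\gamma,\rho x)+\tc(\rho,x)-\tc(\gamma,x)
\]
gives $h_{\gamma\mu}(\gamma\rho\gamma^{-1})=h_\mu(\rho)$. So the morphisms $h_\mu$ form a non-empty compact convex subset of the finite-dimensional space $\Hom(R,\R)$, and this subset is invariant under conjugation by $\tG$. Its centroid $h$, taken with respect to Lebesgue measure on its affine hull, belongs to it and is fixed by conjugation. Hence $\rho s\mapsto h(\rho)$ ($\rho\in R$, $s\in S$) is a morphism $\tG\to\R$. It equals $a$ on $\Pi\cap R$, as every $h_\mu$ does. Thus $a\in D^+$.

For any $a\in D^+$, with $h$ as in the definition of $D^+$, the morphism $a-h|_\Pi$ factors through the subgroup $q(\Pi)$ of the centre $Z(S)$. Since $\R$ is divisible,
\begin{equation}\label{E:split}
a=h+\kappa\circ q\ \text{ on }\Pi,\quad\text{for some }\kappa\in\Hom(Z(S),\R).
\end{equation}
If $Z(S)$ is finite, then $\kappa=0$ and $a\in D^-$. This proves (a).

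\emph{4th step.} We prove (c).

We use a known fact \cite{GuW}, \cite[Section~7]{BIW}. If a simply connected simple Lie group has infinite centre, then this centre has rank one, and the group carries a continuous homogeneous quasimorphism which does not vanish on the centre. (A quasimorphism is a real function $\psi$ with $\psi(gg')-\psi(g)-\psi(g')$ bounded. It is homogeneous if $\psi(g^k)=k\psi(g)$ for $k\in\Z$, and then it is additive on commuting elements.)

Let $a\in D^+$ be written as in \eqref{E:split}. A linear combination of such quasimorphisms on the simple factors of $S$ gives a quasimorphism $\psi$ extending $\kappa$. The continuous function $\phi=h+\psi\circ q$ on $\tG$ satisfies $\phi(1)=0$ and $\phi(\gamma\zeta)=\phi(\gamma)+a(\zeta)$ for $\zeta\in\Pi$. Therefore
\[
\omega(\alpha,\beta)=\phi(\alpha\beta)-\phi(\alpha)-\phi(\beta)
\]
descends to a continuous function on $\Gamma\times\Gamma$, bounded in modulus by some $M$. It satisfies
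\begin{equation}\label{E:omega}
\omega(\alpha,\beta)+\omega(\alpha\beta,g)=\omega(\alpha,\beta g)+\omega(\beta,g).
\end{equation}
Take increasing compact sets $L_n$ whose interiors cover $\Gamma$. Let $x\mapsto m_n^x$ be given by amenability for $L_n$ and $2^{-n}$. Define continuous functions on $\tG\times X$ and on $X$ by
\[
c_n(\gamma,x)=\phi(\gamma)+\int\omega(\gamma,g)\,dm_n^x(g),\qquad
u_n(x)=\iint\omega(k,k^{-1}g)\,dm_{n+1}^x(g)\,dm_n^x(k).
\]
By \eqref{E:omega}, $c_n(\alpha\beta,x)-c_n(\beta,x)=\phi(\alpha)+\int\omega(\alpha,g)\,d(\beta m_n^x)(g)$. So, if $\beta$ projects into $L_n$,
\begin{equation}\label{E:almost}
|c_n(\alpha\beta,x)-c_n(\alpha,\beta x)-c_n(\beta,x)|\le2^{-n}M.
\end{equation}
Again by \eqref{E:omega},
\[
\omega(\gamma,g)-\omega(\gamma,k)=\omega(\gamma k,k^{-1}g)-\omega(k,k^{-1}g).
\]
Integrate this against $dm_{n+1}^x(g)\,dm_n^x(k)$. The left side becomes $c_{n+1}(\gamma,x)-c_n(\gamma,x)$, and the last term becomes $u_n(x)$. The remaining term is the integral defining $u_n(\gamma x)$, with $m_{n+1}^{\gamma x}$ and $m_n^{\gamma x}$ replaced by $\gamma m_{n+1}^x$ and $\gamma m_n^x$. Hence, if $\gamma$ projects into $L_n$,
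\[
|(c_{n+1}-c_n-\co(u_n))(\gamma,x)|\le2^{1-n}M.
\]
So $c_n-\co(u_1+\dots+u_{n-1})$ converges uniformly on compact sets. The limit is a cocycle by \eqref{E:almost}. It satisfies \eqref{E:central}, because $c_n(\zeta,x)=a(\zeta)$ and coboundaries vanish on $\Pi\times X$. Thus $a\in D$.

\medskip
It remains to prove (e). Here $\tG$ is perfect, so $D^-=0$ and the first assertion follows from (b). In the last two steps we assume that $\F$ has no invariant probability measure and that $\Pi$ is non-trivial.

Choose a basis $U_0,U_1,U_2$ of $\mathfrak g=\mathfrak{sl}(2,\R)$ with
\[
[U_0,U_1]=U_2,\qquad[U_0,U_2]=-U_1,\qquad[U_1,U_2]=-U_0.
\]
Then $\exp(\R U_0)$ is a circle in $\Gamma$, and $\Pi$ is infinite cyclic, generated by $\exp(\tau U_0)\in\tG$ for some $\tau>0$. Let $\Gamma$ act on the real Banach space $C(X)$ by $(\varrho(g)f)(x)=f(g^{-1}x)$. Let $E$ be the linear span of the vectors $\varrho(\psi)f=\int\psi(g)\varrho(g)f\,dg$ with $\psi\in C_c^\infty(\Gamma)$ and $f\in C(X)$. The space $E$ consists of smooth vectors and contains the constants. It is invariant under $\mathfrak g$ and under integration of $\varrho$ against compactly supported measures.

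\emph{5th step.} There are $b_0,b_1,b_2\in E$ with $\sum_jU_jb_j=1$.

This is a duality argument in the spirit of Sullivan \cite{Sul}. We claim that there are a finite set $F\subseteq\Gamma$ and $\varepsilon>0$ such that $\max_{g\in F}\|g\nu-\nu\|\ge\varepsilon\|\nu\|$ for all signed measures $\nu$ on $X$. If not, then for each $F$ and $\varepsilon$ some $\nu$ of norm one violates this inequality. Since $\|g|\nu|-|\nu|\|\le\|g\nu-\nu\|$, a weak$^*$ cluster point of the probability measures $|\nu|$ is invariant, a contradiction.

So the operator $(f_g)_{g\in F}\mapsto\sum_g(\varrho(g)f_g-f_g)$ from $C(X)^F$ to $C(X)$ has an adjoint which is bounded below. It is therefore onto. Write $1=\sum_g(\varrho(g)f_g-f_g)$ and apply $\varrho(\varphi)$, where $\varphi\in C_c^\infty(\Gamma)$ has integral one. As $\Gamma$ is unimodular, we get $1=\sum_g\varrho(\psi_g)f_g$, where $\psi_g=\varphi(\,\cdot\,g^{-1})-\varphi$ has integral zero.

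On a connected oriented manifold, a compactly supported top form with integral zero has a compactly supported primitive. So $\psi_g$ is the divergence of a compactly supported smooth vector field. The fields $\partial_j\psi(\gamma)=\frac{d}{dt}\big|_{t=0}\psi(\exp(-tU_j)\gamma)$ form a frame and preserve Haar measure. Hence $\psi_g=\sum_j\partial_j\psi_{g,j}$ with $\psi_{g,j}\in C_c^\infty(\Gamma)$. Since $\varrho(\partial_j\psi)f=U_j\varrho(\psi)f$, the vectors $b_j=\sum_g\varrho(\psi_{g,j})f_g$ have the required property.

\emph{6th step.} We construct a cocycle whose degree generates $\pi^1(\Gamma)$.

The map $\mathfrak g\otimes E\to E$, $U\otimes b\mapsto Ub$, intertwines $\mathrm{Ad}\otimes\varrho$ with $\varrho$. After averaging, we may therefore assume that $\sum_jU_j\otimes b_j$ is invariant under the circle $\exp(\R U_0)$. Differentiating this invariance, and using the fifth step, we obtain
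\[
U_0b_0=0,\qquad U_0b_1=b_2,\qquad U_0b_2=-b_1,\qquad U_1b_1+U_2b_2=1.
\]
Define a linear map $\vartheta\colon\mathfrak g\to E$ by $\vartheta(U_0)=1$, $\vartheta(U_1)=b_2$, $\vartheta(U_2)=-b_1$. The last three equations say precisely that
\[
\vartheta([U,V])=U\vartheta(V)-V\vartheta(U)\qquad(U,V\in\mathfrak g).
\]
Consider the $C(X)$-valued $1$-form on $\tG$ whose value at $g$ on the left invariant field $U$ is $\varrho(g)\vartheta(U)$. By the last identity it is closed, so it equals $dB$ for a smooth map $B\colon\tG\to C(X)$ with $B(1)=0$. We have $B(gk)-B(g)=\varrho(g)B(k)$, because both sides vanish at $k=1$ and have the same differential in $k$. Also, $B(\exp tU_0)$ is the constant function $t$. Thus $\tc(\gamma,x)=-\tau^{-1}B(\gamma^{-1})(x)$ is a cocycle with $\tc(\exp\tau U_0,\cdot)=1$. By the first step, $D=\pi^1(\Gamma)$.
\end{proof}

\section{First Cohomology Groups}

Here $\Gamma$ is again any connected locally compact second countable group, and $W$, $N$, $I$, $D$ are as in the introduction. If $\Gamma$ is a Lie group, we put $n=\rank(I)$ and $r=\rank(D)-n$, and we let $d_1,\dots,d_n$ be the elementary divisors of $I$ in $\pi^1(\Gamma)$.

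\subsection{Integer coefficients}
Following \cite{Dir21}, we think of $G^*$ as the coefficient group of $\Hf(G)$, and begin with $G=\T$. Let $\Bf^0=\Bf\cap\Zf(\R)$ be the group of coboundaries of degree zero.

\begin{theorem}\label{T:circle}
The inclusion $\Bf^0\subseteq\Zf(\R)$ is isomorphic to
\begin{equation}\label{E:zero}
0\oplus C_z(X,\R)\oplus N\ \subseteq\ W\oplus C_z(X,\R)\oplus(\Q\otimes N),
\end{equation}
and $N=0$ if $\F$ is exceptional. There is an isomorphism
\[
\Hf\cong W\oplus\big((\Q/\Z)\otimes N\big)\oplus D/I.
\]
If $\Gamma$ is a Lie group, then $D/I\cong\bigoplus_{i=1}^n\Z_{d_i}\oplus\Z^r$, and the inclusion $\Bf\subseteq\Zf$ takes the form
\begin{equation}\label{E:pair}
\begin{array}{ccccccccccc}
\Bf&\cong&0&\oplus&C_z(X,\R)&\oplus&N&\oplus&\bigoplus_{i=1}^nd_i\Z&\oplus&0,\\[2pt]
\Zf&\cong&W&\oplus&C_z(X,\R)&\oplus&(\Q\otimes N)&\oplus&\Z^n&\oplus&\Z^r.
\end{array}
\end{equation}
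\end{theorem}

\begin{remark}
The theorem contains both formulas of \cite{Dir21}.
\begin{itemize}
\item For a simply connected Lie group we have $D=0$ and $N=\pi^1(X)$. If $\pi^1(X)\ne0$, then $\F$ is not exceptional, and we obtain \eqref{E:old1}.
\item For a Lie group acting on a manifold, $\F_z^\flat$ is the transpose of the morphism induced by $\F_z$ on first homology modulo torsion. So $N\cong\Z^m$, the $d_i$ are those of the introduction, and we obtain \eqref{E:new2}. Topological freeness means that $I$ has finite index in $\pi^1(\Gamma)$, which gives $r=0$. A free cycle means that $N\ne0$, which gives $W=\R$. This is \eqref{E:old2}.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:circle}]
\emph{1st step.} We prove \eqref{E:zero}.

Write $\Zf(\R)=\Bf(\R)\oplus H$ as real vector spaces, so that $H\cong\Hf(\R)$ and $\Bf(\R)\cong C_z(X,\R)$. Since $\Bf^0\supseteq\Bf(\R)$, we have $\Bf^0=\Bf(\R)\oplus N'$ with $N'=\Bf^0\cap H$. By Lemma~\ref{L:deg}(c), $N'\cong N$. The rational span of $N'$ is isomorphic to $\Q\otimes N$ and is countable. Let $W'$ be a rational complement to it in $H$. If $\F$ is exceptional, then $H=0$ by Corollary~\ref{C:real}, so $W'=0$ and $N=0$. Otherwise $H$, and hence $W'$, has rational dimension $\cc$. In both cases $W'\cong W$.

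\emph{2nd step.} We compute $\Hf$.

By Lemma~\ref{L:deg}, the degree induces an exact sequence
\[
0\longrightarrow\Zf(\R)/\Bf^0\longrightarrow\Hf\longrightarrow D/I\longrightarrow0.
\]
By \eqref{E:zero}, the group on the left is $W\oplus((\Q/\Z)\otimes N)$. It is divisible, so the sequence splits.

\emph{3rd step.} We treat Lie groups.

By Lemma~\ref{L:deg}(b), $D$ is a direct summand of the finitely generated free group $\pi^1(\Gamma)$. So $D$ has a basis $e_1,\dots,e_{n+r}$ such that $d_1e_1,\dots,d_ne_n$ is a basis of $I$. For $i\le n$ choose a coboundary of degree $d_ie_i$. By Lemma~\ref{L:deg}(b) it equals $d_ic_i$ for some $c_i\in\Zf$ of degree $e_i$. For $i>n$ choose any $c_i\in\Zf$ of degree $e_i$. Then
\[
\Zf=\Zf(\R)\oplus\bigoplus_{i=1}^{n+r}\Z c_i,\qquad\Bf=\Bf^0\oplus\bigoplus_{i=1}^n\Z\,d_ic_i .
\]
Together with \eqref{E:zero}, this gives \eqref{E:pair}.
\end{proof}

\subsection{Arbitrary coefficients}
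The fibre group is now allowed to be disconnected and non-metrizable.

\begin{theorem}\label{T:general}
Let $G$ be a compact abelian group and $\mathfrak r=\rank(G^*)$. Then
\[
\Hf(G)\cong W^{\mathfrak r}\oplus\frac{\Hom(G^*,\Q\otimes N)}{\Hom(G^*,N)}\oplus\frac{\Hom(G^*,D)}{\F_z^\flat\circ\Hom(G^*,\pi^1(X))}.
\]
If $\Gamma$ is a Lie group, then the last summand is isomorphic to $P^r\oplus\bigoplus_{i=1}^nP/d_iP$, where $P=\Hom(G^*,\Z)$.
\end{theorem}

\begin{proof}
Put $A=G^*$. By (F1), $\Hf(G)\cong\Hom(A,\Zf)/\Hom(A,\Bf)$. The epimorphisms $\Zf\to D$ and $\Bf\to\pi^1(X)$ of Lemma~\ref{L:deg} have divisible kernels, so both split. Hence composition with $\deg$ maps $\Hom(A,\Zf)$ onto $\Hom(A,D)$, and it maps $\Hom(A,\Bf)$ onto $\F_z^\flat\circ\Hom(A,\pi^1(X))$. We obtain an exact sequence
\[
0\longrightarrow\frac{\Hom(A,\Zf(\R))}{\Hom(A,\Bf^0)}\longrightarrow\Hf(G)\longrightarrow\frac{\Hom(A,D)}{\F_z^\flat\circ\Hom(A,\pi^1(X))}\longrightarrow0.
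\]
The group on the left is a quotient of a real vector space. It is therefore divisible, and the sequence splits. By \eqref{E:zero} and the isomorphism $\Hom(A,W)\cong W^{\mathfrak r}$, this group is the sum of the first two summands in the statement.

If $\Gamma$ is a Lie group, then $I$ is free, so the epimorphism $\pi^1(X)\to I$ splits. The last summand is then $\Hom(A,D)/\Hom(A,I)$, and the basis $e_1,\dots,e_{n+r}$ used above puts it into the stated form.
\end{proof}

\subsection{Minimal extensions}
For connected acting groups we can now include transitive flows in the existence theorem.

\begin{corollary}\label{C:minimal}
Let $G$ be a compact abelian group.
\begin{enumerate}
\item[(a)] Let $\F$ be non-exceptional. Then $\Zf(G)$ has a minimal element if and only if $G$ is connected and $\w(G)\le\cc$. If $G$ is connected and metrizable, then the minimal elements form a dense $G_\delta$ subset of $\Zf(G)$.
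\item[(b)] Let $\F$ be exceptional and let $\Gamma$ be a Lie group. Then $\Zf(G)$ has a minimal element if and only if $G$ is a torus of dimension at most $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $X\times G$ carries a minimal $\Gamma$-flow, then $G$ is connected and separable. So we may assume that $G^*$ is torsion-free and has at most $\cc$ elements. By (F1) and (F2), minimal cocycles correspond to morphisms $j\colon G^*\to\Zf$ with $j^{-1}(\Bf)=0$.

In (a), any embedding of $G^*$ into the summand $W=\R$ of \eqref{E:zero} is such a morphism. Now let $G$ be metrizable. The $G_\delta$ property follows from the first step of the proof of Theorem~\ref{T:GW}. For density, fix $c\in\Zf(G)$, a cocycle $b\in\Zf(\R)\setminus\Bf(\R)$ and a morphism $\sigma\colon\R\to G$ with dense image. Put $c_t=c+\sigma\circ(tb)$. For $0\ne\chi\in G^*$ we have $\chi\sigma(s)=p(\lambda s)$ with $\lambda\ne0$. So the set of $t$ with $\chi c_t\in\Bf$ is empty or a coset of $\{t:\lambda tb\in\Bf^0\}$. The latter group embeds in the countable group $\Bf^0/\Bf(\R)\cong N$. Hence $c_t$ is minimal for all but countably many $t$, and $c_t\to c$ as $t\to0$.

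In (b) we have $W=N=0$. By \eqref{E:pair}, the kernel of the projection $\Zf\to\Z^r$ consists of the cocycles having a multiple $kc\in\Bf$ with $k\ge1$. As $G^*$ is torsion-free, $j^{-1}(\Bf)=0$ holds exactly when the composition of $j$ with this projection is injective. Such a $j$ exists if and only if $G^*$ is free abelian of rank at most $r$.
\end{proof}

\subsection{Dependence on the dynamics}
We end by showing that the degree group cannot be replaced in our formulas by homotopical data.

\begin{theorem}\label{T:jump}
There is a smooth family $(\F^t)_{t\in\R}$ of minimal actions of $\mathrm{PSL}(2,\R)$ on a closed $5$-manifold, each with a free cycle, such that
\[
\mathbf H_{\F^0}\cong\R\oplus(\Q/\Z)^6\qquad\text{and}\qquad\mathbf H_{\F^t}\cong\R\oplus(\Q/\Z)^6\oplus\Z\quad(t\ne0).
\]
The first group is divisible and the second is not.
\end{theorem}

\begin{proof}
Let $\Gamma=\mathrm{PSL}(2,\R)$ and let $\Lambda\subseteq\Gamma$ be the fundamental group of a closed hyperbolic surface of genus $3$. It maps onto the free group on three generators. Send two of the generators to rotations of the Riemann sphere $\mathbb S^2$ which generate a dense subgroup of $\mathrm{SO}(3)$, and the third to $w\mapsto e^tw$. This defines a minimal action of $\Lambda$ on $\mathbb S^2$ for each $t$. Normalized area is the only probability measure preserved by both rotations. So this action has an invariant probability measure if and only if $t=0$.

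Let $\F^t$ be the induced $\Gamma$-flow on $X_t=\Gamma\times_\Lambda\mathbb S^2$. Induction from a cocompact lattice preserves minimality, and the induced flow has an invariant probability measure exactly when the original one does. The spaces $X_t$ are the fibres of the proper submersion $(\Gamma\times\mathbb S^2\times\R)/\Lambda\to\R$. By Ehresmann's theorem, the flows $\F^t$ form a smooth family on a single closed $5$-manifold $X$. They are not transitive, since $\dim\Gamma=3$. So $W=\R$.

The manifold $X$ is an $\mathbb S^2$-bundle over the unit tangent bundle $\Gamma/\Lambda$ of the surface. Hence $H_1(X)\cong H_1(\Gamma/\Lambda)\cong\Z^6\oplus\Z_4$. A generator of $\pi_1(\Gamma)$ is mapped to the class of the circle fibre of $\Gamma/\Lambda$, which is a torsion element. Thus $I=0$ and $N\cong\Z^6$ for every $t$. By Theorem~\ref{T:degree}(e), $D=0$ for $t=0$ and $D\cong\Z$ for $t\ne0$. The result follows from Theorem~\ref{T:circle}.
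\end{proof}

\end{document}
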